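\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\End}{{\rm End}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\cal D}}
\newcommand{\R}{{\cal R}}
\newcommand{\I}{{\cal I}}
\newcommand{\ku}{k^{\times}}
\newcommand{\ks}{k^{\times 2}}
\newcommand{\sx}{{\sf x}}
\newcommand{\sw}{{\sf w}}
\newcommand{\fm}[1]{\langle #1\rangle}

\begin{document}

\title{The full Brauer group of Sweedler Hopf algebra\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
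\maketitle

\begin{abstract}
We compute the full Brauer group $BQ(k,H_4)$ of Sweedler Hopf algebra over every field $k$ of characteristic different from $2$. It is an extension of $PGL_2(k)$ by the Brauer-Wall group $BW(k)$, and we present it by generators and relations. More generally, for the Nichols Hopf algebras $E(n)$ we show that $BQ(k,E(n))$ is an extension of $PGSp_{2n}(k)$ by $BW(k)$, and we compute $BM(k,E(n),R)$ for every quasitriangular structure $R$. In all cases we give the multiplication rules and determine when the extension splits.
\end{abstract}

\section*{Introduction}

Caenepeel, Van Oystaeyen and Zhang \cite{CVZ,CVZ2} attached a Brauer group $BQ(k,H)$ to every Hopf algebra $H$ with bijective antipode. Outside the commutative and cocommutative case, the basic example is Sweedler Hopf algebra $H_4$, the first member of the family $E(n)$. Several subgroups of its Brauer group are known. Van Oystaeyen and Zhang embedded $\ku/\{\pm1\}$ in it by means of Hopf automorphisms \cite{VZ2}, and proved that $BM(k,H_4,R_0)\cong BW(k)\times(k,+)$ \cite{VZ3}. Carnovale \cite{Ca} extended the latter result to all quasitriangular structures on $H_4$. Carnovale and Cuadra \cite{CC1} computed $BM(k,E(n),R)$ for triangular $R$. They reduced the general case to that of an invertible skew-symmetric matrix, which they left open.

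In \cite{CC2} the same authors determined the intersections of the subgroups of types $BM$ and $BC$ in $BQ(k,H_4)$. They also defined a subgroup $BQ_{grad}(k,H_4)$ and obtained an exact sequence
$$1\longrightarrow\Z_2\longrightarrow BM(k,E(2),R_N)\stackrel{T^*}{\longrightarrow}BQ_{grad}(k,H_4)\longrightarrow1 .$$
Neither of these two Brauer groups is computed there, nor is the index of $BQ_{grad}(k,H_4)$ in $BQ(k,H_4)$.

Later progress came from tensor categories over algebraically closed fields. There the full Brauer group can be studied as a Brauer-Picard group, through braided autoequivalences of the Drinfeld center \cite{DN,SY}. In this way Bontea and Nikshych \cite{BN} obtained the group $PSp_{2n}(k)\times\Z_2$ for $E(n)$, when $k$ is algebraically closed of characteristic zero. Such a field has no Brauer classes and no square classes, so their result does not show how these enter the group.
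\smallskip

In this paper $k$ is any field of characteristic different from $2$. Our main result, Theorem \ref{main}, gives an exact sequence
$$1\longrightarrow BW(k)\longrightarrow BQ(k,E(n))\longrightarrow PGSp_{2n}(k)\longrightarrow1,$$
a representative for each class, and the multiplication rules. Here $PGSp_{2n}(k)$ is the group of symplectic similitudes modulo scalars. The answer differs from the algebraically closed one in three ways:
\begin{enumerate}
\itemsep -1pt
\item[(1)] $BQ_{grad}$ is the inverse image of $PSp_{2n}(k)$, so $BQ/BQ_{grad}\cong\ku/\ks$.
\item[(2)] $BW(k)$ is central only if every element of $k$ is a square.
\item[(3)] For even $n$ the sequence splits if and only if all quaternion algebras over $k$ split. For odd $n$ it splits if and only if $-1$ is a square and $|\ku/\ks|\le2$ (Theorem \ref{split}).
\end{enumerate}
For $H_4$ the quotient is $PGL_2(k)$, and Theorem \ref{sweedler} gives a short presentation of $BQ(k,H_4)$.
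\smallskip

The Appendix of \cite{CC2} shows that the skew-primitive elements need not act innerly on an Azumaya algebra, which blocks the usual Skolem-Noether method. In Section 2 we prove that they always act by {\it braided} commutators. This extends the matrix invariant of \cite{VZ3,CC1} to all quasitriangular structures. In Section 3 we realize every value of the invariant by a Clifford algebra, generalizing the algebras $C(a;t,s)$ of \cite{CC2}, and compute all the groups $BM(k,E(m),R)$ (Theorem \ref{BM}). In particular, $BM(k,E(2),R_N)$ is a central extension of $SL_2(k)$ by $BW(k)$. Section 4 deals with the full Brauer group, Section 5 with splitting, and Section 6 with $H_4$.

Some of the objects that appear are classical. The form $\chi_g$ attached below to a symplectic matrix is that of G.~E.~Wall \cite{Wa}. Up to conventions, our cocycle is Turaev's version \cite{Tu} of the Maslov cocycle, and its correction by discriminants is familiar from constructions of the metaplectic group \cite{PPS,Th}. We prove the properties of them that we use. The endomorphism algebras of Section 4 are twisted forms of those arising from Hopf automorphisms in \cite{CVZ2,PV2}. For Clifford algebras as Azumaya algebras in symmetric tensor categories, see \cite{Et}.

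\section{Preliminaries}

Modules and module algebras are finite dimensional over $k$, except for one auxiliary Ore extension. In a $\Z_2$-graded algebra, $|a|$ is the degree of a homogeneous element and $[a,b]=ab-(-1)^{|a||b|}ba$. Elements of $k^m$ are columns, and identity matrices are denoted by $1$.
\medskip

{\it The Brauer group.} Let $(H,R)$ be a finite dimensional quasitriangular Hopf algebra. We write
$$a\circ b=(R^{(2)}\cdot b)(R^{(1)}\cdot a)$$
whenever the product makes sense. For an $H$-module algebra $A$, let $\overline A$ be $A$ with product $\circ$. The braided product $A\#A'$ is the module $A\otimes A'$, with subalgebras $A$ and $A'$ and relations $a'a=a'\circ a$. A nonzero $A$ is {\it Azumaya} if the algebra maps
$$\begin{array}{ll}
F\colon A\#\overline A\to\End(A),& F(a\#b)(y)=a(b\circ y),\\[2pt]
G\colon \overline A\#A\to\End(A)^{op},& G(a\#b)(y)=(y\circ a)b
\end{array}$$
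are bijective. This may be tested after a field extension. Azumaya algebras, modulo endomorphism algebras of $H$-modules, form the group $BM(k,H,R)$ under $\#$. For any finite dimensional $H$ one has $BQ(k,H)=BM(k,D(H),\R)$, where $(D(H),\R)$ is the Drinfeld double.

A bimodule is {\it equivariant} if it is an $H$-module and both actions are $H$-linear. An {\it $H$-Morita equivalence} is a Morita equivalence with equivariant bimodules and $H$-linear pairings. For instance, if $e\in A$ is an invariant idempotent with $AeA=A$, then $A$ and $eAe$ are $H$-Morita equivalent. We use the following standard facts; see \cite[\S2]{CVZ2} and \cite[\S3]{VZ1}.
\begin{enumerate}
\item[(P1)] $A$ is Azumaya if and only if the two free bimodule functors $Y\mapsto A\otimes Y$ and $Y\mapsto Y\otimes A$, defined by the braiding, are equivalences from $H$-modules to equivariant $A$-bimodules. Hence this property is preserved by $H$-Morita equivalence. Two Azumaya algebras have the same class if and only if they are $H$-Morita equivalent. In particular, $[A]=1$ if and only if $A\cong\End(P)$ for an $H$-module $P$.
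\item[(P2)] Let $A$ be Azumaya and $X$ an equivariant bimodule. Then
$$X^A=\{y\in X\mid ay=a\circ y\ \ \forall a\in A\}$$
is an $H$-submodule, the functor $X\mapsto X^A$ is exact, and multiplication $A\otimes X^A\to X$ is bijective. Both the left center $A^A$ and the right center $\{y\in A\mid ya=y\circ a\ \forall a\in A\}$ equal $k$.
\end{enumerate}

{\it The Brauer-Wall group} (see \cite[Chapters II, IV, V]{Lam}). Let $W(k)$ be the Witt ring and $\I$ its fundamental ideal. The class of a form modulo $\I^2$ is determined by its dimension and determinant, and $\fm{1,-a}\in\I^2$ if and only if $a\in\ks$. The Witt class of a degenerate symmetric form means that of its nondegenerate quotient; thus $\fm0=0$.

The Clifford algebra with relations $xy+yx=q(x,y)$, for nondegenerate $q$, defines a group morphism $\cl\colon W(k)\to BW(k)$. It induces an isomorphism $W(k)/\I^2\cong BW(k)/Br(k)$. It sends $\fm{1,-a}\otimes\fm{1,-b}$ to the class $(a,b)$ of the quaternion algebra, and these classes generate $\cl(\I^2)$.

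For a graded algebra $D$ and $d\in\ku$, let ${}^dD$ be obtained from $D$ by multiplying the product of any two odd elements by $d$. This defines an action of $\ku/\ks$ on the group $BW(k)$. It is trivial on $Br(k)$ and satisfies ${}^d\cl(q)=\cl(dq)$, so it is faithful.
\medskip

{\it The Hopf algebras $E(m)$.} The algebra $E(m)$ has pairwise anticommuting generators $c,x_1,\ldots,x_m$ with $c^2=1$ and $x_i^2=0$. The element $c$ is grouplike and $\Delta(x_i)=1\otimes x_i+x_i\otimes c$. One has $H_4=E(1)$.

Put $\partial_i=cx_i$, and $\partial_v=\sum v_i\partial_i$ for $v\in k^m$. Then $\Delta(\partial_v)=\partial_v\otimes1+c\otimes\partial_v$. An $E(m)$-module algebra is therefore a $\Z_2$-graded algebra with anticommuting odd derivations $\partial_v$. All gradings below refer to the action of $c$. By \cite{PV1}, the quasitriangular structures on $E(m)$ are
$$R_M=\tfrac12(1\otimes1+c\otimes1+1\otimes c-c\otimes c)\prod_{i,j}(1\otimes1+M_{ij}\,c\partial_i\otimes\partial_j),\qquad M\in M_m(k).$$

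Suppose that all $\partial_v$ vanish on $D$. Then $D$ is Azumaya if and only if it is graded central simple, and both $D\#A$ and $A\#D$ are the graded tensor product. An $E(m)$-Morita equivalence is in particular a graded one. Hence these algebras form a central subgroup $BW(k)$ of $BM(k,E(m),R_M)$.

\section{A matrix invariant for $BM(k,E(m),R_M)$}

In this section and the next we fix $M$, and we put
$$\Omega=M-M^T,\qquad \omega(x,y)=x^T\Omega y .$$
Call an element $\xi$ of an $E(m)$-module algebra {\it linear} if it is odd and all $\partial_i\xi$ are scalars. We then write $p(\xi)=(\partial_i\xi)_i\in k^m$. For linear $\xi$ and homogeneous $a$, the formula for $R_M$ gives
$$a\circ\xi=(-1)^{|a|}(\xi a-\partial_{Mp(\xi)}a),\qquad \xi\circ a=(-1)^{|a|}a\xi+\partial_{M^Tp(\xi)}a .$$
In terms of the odd derivation
$$\nabla_\xi=[\xi,-]-\partial_{Mp(\xi)}$$
these equalities read
\begin{equation}\label{comm}
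a\circ\xi-a\xi=(-1)^{|a|}\nabla_\xi a,\qquad \xi a-\xi\circ a=\nabla_\xi a+\partial_{\Omega p(\xi)}a .
\end{equation}
Hence, for linear elements $\xi\in A$ and $\xi'\in A'$, we have in $A\#A'$:
\begin{equation}\label{cross}
\nabla_\xi=0\ \text{ on }A',\qquad \nabla_{\xi'}=-\partial_{\Omega p(\xi')}\ \text{ on }A .
\end{equation}

\begin{proposition}\label{SN}
Let $A$ be $(E(m),R_M)$-Azumaya. For every $v\in k^m$ there is a unique linear element $\xi_v\in A$ with $\nabla_{\xi_v}=\partial_v$.
\end{proposition}

\pf If $\nabla_\xi=0$, then $\xi\in A^A=k$ by (\ref{comm}), so the odd element $\xi$ is zero. This proves uniqueness.

Consider the Ore extension $A[\theta]$ with $\theta a=(c\cdot a)\theta+\partial_va$. Each $\partial_i$ anticommutes with $c$ and $\partial_v$, so the rules $c\cdot\theta=-\theta$ and $\partial_i\theta=0$ make it an $E(m)$-module algebra. The subspace $X=A+A\theta$ is an equivariant $A$-bimodule, and the class of $\theta$ lies in $(X/A)^A$. By (P2) this class lifts to an odd element $y=\theta-\xi$ of $X^A$, with $\xi\in A$. Then
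$$-\partial_i\xi=\partial_iy\in X^A\cap A=k,$$
so $\xi$ and $y$ are linear. By (\ref{comm}), $0=\nabla_ya=\partial_va-\nabla_\xi a$ for all $a\in A$. \epf

By uniqueness, $\xi_v$ depends linearly on $v$. We define $B_A\in M_m(k)$ by
$$p(\xi_v)=B_Av .$$
This matrix will belong to the set
$$\Gamma(\Omega)=\{B\in M_m(k)\mid B-B^T=B^T\Omega B\},\qquad\text{with product}\quad B*B'=B+B'+B\Omega B' .$$
This is a group with unit $0$, in which the inverse of $B$ is $-B^T$. Indeed, give $M_m(k)$ the associative product $(X,Y)\mapsto X\Omega Y$ and the involution $X\mapsto-X^T$, and adjoin a unit ${\bf 1}$. Then $B\mapsto{\bf 1}+B$ identifies $\Gamma(\Omega)$ with the group of unitary elements of this finite dimensional algebra that lie in ${\bf 1}+M_m(k)$.

For $g=1+B\Omega$ we have $g^T\Omega g=\Omega+\Omega(B-B^T-B^T\Omega B)\Omega$. So, {\it if $\Omega$ is invertible, $B\mapsto1+B\Omega$ is an isomorphism from $\Gamma(\Omega)$ onto the symplectic group of $\omega$.} At the other extreme, $\Gamma(0)$ is the additive group $Sym_m(k)$ of symmetric matrices. In general, a change of basis gives $\Omega=\diag(\Omega_0,0)$ with $\Omega_0$ invertible of size $2l$. Taking the upper left block is then a split surjection $\Gamma(\Omega)\to Sp_{2l}(k)$, whose kernel is a central extension of $M_{2l,m-2l}(k)$ by $Sym_{m-2l}(k)$; compare \cite{CC1}.

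\begin{proposition}\label{beta}
The assignment $[A]\mapsto B_A$ is a group morphism
$$\beta\colon BM(k,E(m),R_M)\to\Gamma(\Omega)$$
with kernel $BW(k)$. More precisely, if $B_A=0$, then $A$ is graded central simple and $[A]$ is the Brauer-Wall class of its underlying graded algebra.
\end{proposition}

\pf Let $B=B_A$. The expression
$$[\xi_v,\xi_w]=\partial_{v+MBv}\xi_w=v^T(B+B^TM^TB)w$$
is symmetric in $v$ and $w$, which says that $B\in\Gamma(\Omega)$.

Let $A'$ be another Azumaya algebra, with elements $\xi'_v$ and matrix $B'$. Put $\xi=\xi_{v+\Omega B'v}+\xi'_v\in A\#A'$. By (\ref{cross}), $\nabla_\xi$ agrees with $\partial_v$ on $A$ and on $A'$, hence everywhere. Thus $B_{A\#A'}=B*B'$. On $\End(P)$, the element $\partial_v$ acts as the graded commutator with the operator $\partial_v|_P$. These operators anticommute, so $\xi_v=\partial_v|_P$ and $B_{\End(P)}=0$. Therefore $\beta$ is a well defined morphism. It clearly vanishes on $BW(k)$.

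Suppose that $B_A=0$. Then $\partial_v=[\xi_v,-]$ and $[\xi_v,\xi_w]=0$. Grade $M_2(A)$ entrywise and let $\partial_v$ act on it by $[\diag(\xi_v,0),-]$. This gives an $E(m)$-module algebra in which the two diagonal matrix units are invariant. The corresponding corners are $A$, and the graded algebra $A$ with all $\partial_v$ acting as zero. The claim follows from (P1). \epf

\section{Clifford algebra representatives in $BM(k,E(m),R_M)$}

In this section we show that $\beta$ is surjective and find the multiplication rules. By a {\it triple} $(V,p,\chi)$ we mean a finite dimensional vector space $V$, a linear map $p\colon V\to k^m$, and a nondegenerate bilinear form $\chi$ on $V$ such that
\begin{equation}\label{triple}
\chi(x,y)-\chi(y,x)=\omega(px,py).
\end{equation}
Let $C(V,p,\chi)$, or $C(V)$ for short, be the Clifford algebra generated by $V$ with relations
$$xy+yx=\chi(x,y)+(py)^TM(px).$$
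The right hand side is symmetric by (\ref{triple}). We let $\partial_v$ act as the odd derivation with $\partial_vx=v^Tpx$ for $x\in V$. Then $C(V)$ is an $E(m)$-module algebra, the elements of $V$ are linear, and the relations say that $\nabla_xy=\chi(x,y)$.

\begin{lemma}\label{cliff}
Let $(V,p,\chi)$ be a triple.
\begin{enumerate}
\itemsep -1pt
\item[(1)] $C(V)$ is Azumaya, and $\xi_v$ is the element of $V$ such that $\chi(\xi_v,y)=v^Tpy$ for all $y\in V$.
\item[(2)] If $V=V'\oplus V''$ and $\chi(V',V'')=0$, then $C(V)\cong C(V')\#C(V'')$.
\end{enumerate}
\end{lemma}

\pf (1) The image of $F$ contains left multiplication by each $y\in V$. By (\ref{comm}) it also contains the odd derivations $\nabla_x+\partial_{\Omega px}$ for $x\in V$. These anticommute with one another, and their anticommutator with left multiplication by $y$ is $\chi(y,x)$. So all these operators satisfy the Clifford relations of a nondegenerate form on $V\oplus V$. That Clifford algebra is simple, of dimension $4^{\dim V}=\dim\End(C(V))$. Hence $F$ is surjective, and so bijective.

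The image of $G$ contains right multiplication by $y$ and the operators $a\mapsto\nabla_x(c\cdot a)$. The latter anticommute with one another, and their anticommutator with the former is $-\chi(x,y)$. So $G$ is bijective for the same reason. Finally, for the stated $\xi_v$, the derivations $\nabla_{\xi_v}$ and $\partial_v$ agree on $V$.

(2) The Gram matrix of $\chi$ is block triangular, so $V'$ and $V''$ are triples. By (\ref{cross}), the relations of $C(V)$ hold in $C(V')\#C(V'')$. This gives a surjection between module algebras of the same dimension. \epf

Let $B\in\Gamma(\Omega)$. Since $B=B^T(1+\Omega B)$, the matrices $B$ and $B^T$ have the same image $V_B\subseteq k^m$. Therefore
$$\chi_B(Bv,y)=v^Ty\qquad(v\in k^m,\ y\in V_B)$$
is a well defined nondegenerate form on $V_B$. If $p$ is the inclusion, then (\ref{triple}) is the equation defining $\Gamma(\Omega)$. We put
$$C_B=C(V_B,{\rm incl},\chi_B).$$
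In this algebra $\xi_v=Bv$, so $\beta([C_B])=B$.

For a nondegenerate bilinear form $\chi$, let $\overline\chi\in W(k)$ be the class of the diagonal form $\fm{1,\ldots,1,\det\chi}$ of the same dimension. In dimension zero we put $\overline\chi=0$.

\begin{lemma}\label{reduce}
Let $(V,p,\chi)$ be a triple, $B=\beta([C(V)])$, and $q$ the restriction of $\chi$ to $K={\rm Ker}\,p$. Then $q$ is symmetric, and
$$[C(V)]=\cl(q)[C_B],\qquad \overline\chi\equiv q+\overline{\chi_B}\pmod{\I^2}.$$
\end{lemma}

\pf By (\ref{triple}), $\chi(x,y)=\chi(y,x)$ for $x\in K$ and $y\in V$. So $q$ is symmetric, and the left and right orthogonals of a subspace of $K$ coincide. Let $K_1$ be a complement in $K$ to the radical of $q$. Then $V=K_1\oplus K_1^\perp$ and $[C(K_1)]=\cl(q)$. By Lemma \ref{cliff}(2) we may replace $V$ by $K_1^\perp$, and so assume that $q=0$.

Now $K\subseteq K^\perp=\{\xi_v\mid v\in k^m\}$. Moreover, $p\xi_v=Bv$ and $\chi(\xi_v,\xi_w)=v^TBw=\chi_B(Bv,Bw)$. Hence $p$ maps any complement $V_0$ of $K$ in $K^\perp$ isometrically onto $(V_B,\chi_B)$. Put $V_1=\{y\in V\mid\chi(V_0,y)=0\}$. Then $V=V_0\oplus V_1$ and $C(V)\cong C_B\#C(V_1)$, so $\beta([C(V_1)])=0$.

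The space $V_1$ contains $K$ and has dimension $2\dim K$. Thus the Gram matrix of $\chi$ on $V_1$ has the shape $\left(\begin{smallmatrix}0&Y\\Y^T&*\end{smallmatrix}\right)$ with $Y$ invertible. The symmetric form defining $C(V_1)$ agrees with $\chi$ on $K\times V_1$, so it is hyperbolic. By Proposition \ref{beta}, $[C(V_1)]=1$. Finally, $\chi|_{V_1}$ has the dimension and determinant of a hyperbolic form, which gives the congruence. \epf

For $B,B'\in\Gamma(\Omega)$ we define a form on $V_B\cap V_{B'}$ by
\begin{equation}\label{q}
q_{B,B'}(x,y)=\chi_B(y,x)+\chi_{B'}(x,y).
\end{equation}

\begin{theorem}\label{BM}
For every $M\in M_m(k)$ there is a central extension
$$1\longrightarrow BW(k)\longrightarrow BM(k,E(m),R_M)\stackrel{\beta}{\longrightarrow}\Gamma(M-M^T)\longrightarrow1 .$$
Each class is uniquely of the form $b[C_B]$ with $b\in BW(k)$. The forms $q_{B,B'}$ are symmetric, and
$$[C_B][C_{B'}]=\cl(q_{B,B'})\,[C_{B*B'}].$$
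Moreover,
\begin{equation}\label{disc}
q_{B,B'}\equiv\overline{\chi_B}+\overline{\chi_{B'}}-\overline{\chi_{B*B'}}\pmod{\I^2}.
\end{equation}
\end{theorem}

\pf The exact sequence and the normal form follow from Proposition \ref{beta} and $\beta([C_B])=B$. By Lemma \ref{cliff}(2), $C_B\#C_{B'}$ is the algebra of the triple on $V_B\oplus V_{B'}$ given by
$$p(x,x')=x+x',\qquad \chi((x,x'),(y,y'))=\chi_B(x,y)+\chi_{B'}(x',y')+\omega(x',y).$$
The kernel of $p$ consists of the pairs $(x,-x)$ with $x\in V_B\cap V_{B'}$. On it, $\chi$ equals $\chi_B+\chi_{B'}-\omega=q_{B,B'}$. Now apply Lemma \ref{reduce}. \epf

Two values of the cocycle follow directly from the definitions. In $W(k)$,
\begin{equation}\label{special}
q_{B,-B^T}=0,\qquad q_{B,B}=\text{the class of the symmetric matrix }B+B^T .
\end{equation}

When $\Omega$ is invertible we regard $\beta$ as a map to the symplectic group. For $g=1+B\Omega$ we then write $V_g$, $\chi_g$, $C_g$ and $q_{g,g'}$. Explicitly,
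\begin{equation}\label{wall}
V_g=(g-1)k^m,\qquad \chi_g((g-1)x,y)=\omega(y,x).
\end{equation}

\section{The group $BQ(k,E(n))$}

In this section $n\ge1$, $m=2n$ and $M=N$, where, in $n\times n$ blocks,
$$N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\sigma_d=\begin{pmatrix}d&0\\0&1\end{pmatrix},\qquad
h_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}$$
for $d,\lambda\in\ku$. The group $GSp_{2n}(k)$ of similitudes of $\omega$ is the semidirect product of $Sp_{2n}(k)$ and $\{\sigma_d\}$, and $g\sigma_d$ has multiplier $d$. We put $PGSp_{2n}(k)=GSp_{2n}(k)/\ku$. It contains $PSp_{2n}(k)=Sp_{2n}(k)/\{\pm1\}$.

Write ${}^dg=\sigma_dg\sigma_d^{-1}$. By (\ref{wall}), $\sigma_d$ is an isometry
\begin{equation}\label{scale}
(V_g,d\chi_g)\cong(V_{{}^dg},\chi_{{}^dg}).
\end{equation}
Hence $q_{{}^dg,{}^dg'}\cong d\,q_{g,g'}$. So $\ku$ acts by automorphisms on $BM(k,E(2n),R_N)$ through ${}^d(b[C_g])={}^db\,[C_{{}^dg}]$.
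\smallskip

We recall the structure of the double $\D=D(E(n))$; cf.\ \cite[\S1]{CC2} and \cite{BN}. The dual of $E(n)$ is generated by $\gamma=1^*-c^*$ and the elements $y_i=x_i^*+(cx_i)^*$. In $\D$, both $c$ and $\gamma$ anticommute with all $x_i$ and $y_i$, and $y_ix_j-x_jy_i=\delta_{ij}(\gamma-c)$. Put $z=c\gamma$ and $\partial_{n+i}=y_i$. Then $\D$ is generated by the grouplike $c$, the central grouplike $z$ and the elements $\partial_v$, $v\in k^{2n}$, with
$$c^2=z^2=1,\qquad c\partial_v=-\partial_vc,\qquad \partial_v\partial_w+\partial_w\partial_v=v^T(N+N^T)w\,(1-z),$$
$$\Delta(\partial_i)=\partial_i\otimes1+c\otimes\partial_i,\qquad \Delta(\partial_{n+i})=\partial_{n+i}\otimes1+cz\otimes\partial_{n+i}\qquad(i\le n).$$
Its canonical quasitriangular structure is
\begin{equation}\label{R}
\R=\tfrac12(1\otimes1+c\otimes1+1\otimes cz-c\otimes cz)\prod_{i=1}^n(1\otimes1+c\partial_i\otimes\partial_{n+i}).
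\end{equation}
Indeed, evaluating the second leg on a basis element $c^ax_{i_1}\cdots x_{i_r}$ returns that element.

Setting $z=1$ gives a quasitriangular Hopf algebra map $T\colon(\D,\R)\to(E(2n),R_N)$, and so a morphism
$$T^*\colon BM(k,E(2n),R_N)\to BQ(k,E(n)).$$
Its image consists of the classes having a representative on which $z$ acts trivially. Following \cite{CC2}, we call it $BQ_{grad}(k,E(n))$. We first identify it as a kernel.

\begin{lemma}\label{delta}
Let $A$ be $(\D,\R)$-Azumaya. There is an invertible $\D$-invariant element $u\in A$, unique up to a scalar, such that $z\cdot a=uau^{-1}$ for all $a\in A$. One has $u^2\in\ku$, and $[A]\mapsto u^2$ defines a morphism
$$\delta\colon BQ(k,E(n))\to\ku/\ks$$
with kernel $BQ_{grad}(k,E(n))$.
\end{lemma}

\pf Let $X$ be the equivariant bimodule obtained from $A$ by twisting the left action by $z$. By (P2), $X^A=ku$ is a one-dimensional $\D$-submodule and $Au=A$. So $u$ is invertible. The relations of $\D$ force $\partial_vu=0$, $z\cdot u=u$ and $c\cdot u=\pm u$.

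Suppose that $u$ is odd. By (\ref{R}), the condition $u\in X^A$ reads $(z\cdot a)u=u(c\cdot a)$. Then $ua=(cz\cdot a)u=u\circ a$ in $A$. So $u$ lies in the right center, which is $k$, a contradiction. Hence $u$ is invariant, and the condition reads $(z\cdot a)u=ua$.

An invariant central element lies in $A^A=k$. This gives the uniqueness of $u$ and shows that $u^2\in\ku$. For $A\#A'$ we may take $u\#u'$, because an invariant element of one factor commutes with the other factor. For $\End(P)$ we may take $z|_P$. Thus $\delta$ is a well defined morphism, and it is trivial on $BQ_{grad}(k,E(n))$.

Conversely, if $\delta([A])=1$, we may assume that $u^2=1$ and $u\neq-1$. Then $e=(1+u)/2$ is a nonzero invariant idempotent. The ideal $AeA$ is a $\D$-submodule, so it is stable under the image of $F$ and equals $A$. Therefore $[A]=[eAe]$, and $z$ acts trivially on $eAe$. \epf

We next construct classes outside $BQ_{grad}(k,E(n))$. Let $\widehat\D$ be the Hopf algebra defined like $\D$, except that $z$ is only required to be invertible. Let $Q\neq0$ be a $\widehat\D$-module on which $z^2$ acts as a scalar $d$. The adjoint action of $z^2$ on $\End(Q)$ is trivial, so $\End(Q)$ is a $\D$-module algebra. If $e_v$ denotes the operator $\partial_v|_Q$, then for $s,t\in k^n$ and $f\in\End(Q)$,
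\begin{equation}\label{adj}
\partial_{(s,0)}f=[e_{(s,0)},f],\qquad \partial_{(0,t)}f=e_{(0,t)}f-(cz\cdot f)e_{(0,t)} .
\end{equation}

Such modules exist for every $d$. Given a unit $\zeta$ in a finite dimensional commutative algebra $L$, let $P(L,\zeta)=\Lambda(k^n)\otimes L$. Here $c$ acts as the parity operator and $z$ as $\zeta$. For $i\le n$, the element $\partial_i$ acts as exterior multiplication by the $i$-th basis vector, and $\partial_{n+i}$ as $1-\zeta$ times the $i$-th contraction. We put
$$P_\lambda=P(k,\lambda),\qquad Q_d=P(k[\zeta]/(\zeta^2-d),\zeta),\qquad A_d=\End_k(Q_d).$$

\begin{lemma}\label{torus}
\begin{enumerate}
\itemsep -1pt
\item[(1)] $\End(P_\lambda)$ is $(E(2n),R_N)$-Azumaya, with class $[C_{h_\lambda}]$.
\item[(2)] For $Q$ as above, $\End(Q)$ is $(\D,\R)$-Azumaya, and its class $\tau_d$ depends only on $d$. One has $\delta(\tau_d)=d\,\ks$ and $\tau_{\lambda^2}=T^*[C_{h_\lambda}]$.
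\item[(3)] The kernel of $T^*$ is $\{1,[C_{-1}]\}\cong\Z_2$.
\end{enumerate}
\end{lemma}

\pf (1) For $\lambda=1$ the module $P_\lambda$ is an $E(2n)$-module and both classes are trivial. Let $\lambda\ne1$. The $e_v$ satisfy the Clifford relations of the nondegenerate form $(1-\lambda)(N+N^T)$. By dimension, $\End(P_\lambda)$ is the Clifford algebra on their span. By (\ref{adj}), $\partial_v=[e_v,-]$. Hence $e_v$ is linear, and
$$p(e_v)=(1-\lambda)(N+N^T)v,\qquad \nabla_{e_v}=\partial_{v-Np(e_v)}=\partial_{\sigma_\lambda v}.$$
So $\End(P_\lambda)$ is the algebra of a triple with $p$ bijective and $\chi(e_v,e_w)=(\sigma_\lambda v)^Tp(e_w)$. Its matrix is $B=(1-\lambda)(N+N^T)\sigma_\lambda^{-1}$, and $1+B\Omega=h_\lambda$. Now apply Lemmas \ref{cliff} and \ref{reduce}.

(2) If $z^2=d$ on both $Q$ and $Q'$, then $\End(Q)$ and $\End(Q')$ are corners of the $\D$-module algebra $\End(Q\oplus Q')$, cut out by invariant idempotents. So they are $\D$-Morita equivalent. Over $k(\sqrt d)$ we may take $Q'=P_{\sqrt d}$. By (1) and (P1), $\End(Q)$ is Azumaya over that field, hence over $k$. The same Morita equivalences, taken over $k$, show that the class depends only on $d$ and give $\tau_{\lambda^2}$. To compute $\delta$, take $u=z|_Q$.

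(3) By (P1), a class in the kernel is represented by $\End(P)$, where $P$ is a $\D$-module on which $z$ acts as a scalar $\pm1$. If $z=1$, the class is trivial. If $z=-1$, the algebra $\End(P\oplus P_{-1})$ gives an $E(2n)$-Morita equivalence with $\End(P_{-1})$, so the class is $[C_{-1}]$. This class does lie in the kernel, because $P_{-1}$ is a $\D$-module. It is nontrivial, because $\beta$ sends it to $-1$. \epf

Part (3) for $n=1$ is \cite[Theorem 5.2]{CC2}. The map $T^*$ is injective on $BW(k)$, and we omit it from the notation when working in $BQ(k,E(n))$.

\begin{lemma}\label{conj}
For $b\in BW(k)$ and $g\in Sp_{2n}(k)$ we have
$$\tau_d\,b\,\tau_d^{-1}={}^db,\qquad \tau_d[C_g]\tau_d^{-1}=[C_{{}^dg}].$$
\end{lemma}

\pf Let $u=z|_{Q_d}$, so that $u^2=d$. Below, $f$ is a homogeneous element of $A_d$.

Let $D$ represent $b$. In $A_d\#D$, the even part $D_0$ commutes with $A_d$, and $yf=(cz\cdot f)y$ for $y$ in the odd part $D_1$. Hence $D_0\oplus uD_1$ is a copy of ${}^dD$ that commutes with $A_d$ in the graded sense. It follows that $A_d\#D\cong{}^dD\#A_d$.

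We now work in $A_d\#C_g$. Let $x$ be a generator of $C_g$ in $V_g$, with $p(x)=(t,s)$. By (\ref{R}),
$$xf=(cz\cdot f)x+\partial_{(0,t)}f .$$
By (\ref{adj}), the element $y=x-e_{(0,t)}$ therefore satisfies $yf=(cz\cdot f)y$. In particular, $y$ commutes with $u$ and anticommutes with every $e_v$. Put
$$x'=uy+e_{(s,0)} .$$
This element is odd, is fixed by $z$, and depends linearly on $x$. Since $e_{(s,0)}^2=e_{(0,t)}^2=0$, we have $(x')^2=dy^2=dx^2$. From $\partial_ve_w=v^T(N+N^T)w\,(1-u)$ we get $(\partial_iy)_i=(ut,s)$, and then
$$(\partial_ix')_i=(dt,us)+(0,(1-u)s)=(dt,s)=\sigma_dp(x).$$
Thus $x\mapsto x'$ extends to a module algebra map from $C(V_g,\sigma_d,d\chi_g)$ to $A_d\#C_g$. By (\ref{scale}), its domain is isomorphic to $C_{{}^dg}$.

Finally, $[uy,f]=0$, so $[x',f]=\partial_{(s,0)}f$. Using (\ref{R}) again,
$$fx'=(-1)^{|f|}(x'f-\partial_{(s,0)}f)=f\circ x' .$$
These are the cross relations of $C_{{}^dg}\#A_d$ on generators. We obtain a module algebra map $C_{{}^dg}\#A_d\to A_d\#C_g$. Its image contains $A_d$ and every $x$, so it is bijective by dimension. \epf

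\begin{theorem}\label{main}
Let $k$ be a field of characteristic different from $2$ and let $n\ge1$. There are exact sequences
$$1\longrightarrow BW(k)\longrightarrow BQ(k,E(n))\stackrel{\Phi}{\longrightarrow}PGSp_{2n}(k)\longrightarrow1,$$
$$1\longrightarrow\Z_2\longrightarrow BM(k,E(2n),R_N)\stackrel{T^*}{\longrightarrow}BQ(k,E(n))\stackrel{\delta}{\longrightarrow}\ku/\ks\longrightarrow1 .$$
Every class in $BQ(k,E(n))$ has the form $b[C_g]\tau_d$. The map $\Phi$ sends it to the class of $g\sigma_d$, and it acts on $BW(k)$ by conjugation as $b'\mapsto{}^db'$.

The map $(b,g,d)\mapsto b[C_g]\tau_d$ identifies $BQ(k,E(n))$ with the quotient of the group $BW(k)\times Sp_{2n}(k)\times\ku$, with product
\begin{equation}\label{law}
(b,g,d)(b',g',d')=\bigl(b\;{}^db'\;\cl(q_{g,{}^dg'}),\ g\,{}^dg',\ dd'\bigr),
\end{equation}
by the subgroup $\{(1,h_\lambda^{-1},\lambda^2)\mid\lambda\in\ku\}$.
\end{theorem}

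\pf The second sequence is exact by Lemmas \ref{delta} and \ref{torus}. Together with Theorem \ref{BM} and $\delta(\tau_d)=d\,\ks$, it shows that every class has the stated form. The action on $BW(k)$ is given by Lemma \ref{conj}.

By Lemma \ref{torus}(3), $\beta$ induces a morphism $BQ_{grad}(k,E(n))\to PSp_{2n}(k)$ with kernel $BW(k)$. Over an algebraic closure $\bar k$ the map $\delta$ is trivial, so $BQ=BQ_{grad}$. Extension of scalars thus gives a morphism
$$\Phi\colon BQ(k,E(n))\to BQ(\bar k,E(n))\to PSp_{2n}(\bar k)=PGSp_{2n}(\bar k).$$
It sends $b[C_g]$ to the class of $g$. By Lemma \ref{torus}(2) it sends $\tau_d$ to the class of $h_{\sqrt d}$, which is that of $\sigma_d$. So its image is $PGSp_{2n}(k)$. If $g\sigma_d$ is a scalar $\lambda\in\ku$, then $d=\lambda^2$. Hence the kernel of $\Phi$ lies in $BQ_{grad}(k,E(n))$, and so equals $BW(k)$.

We claim that $\tau_d\tau_{d'}=\tau_{dd'}$. Applying $\Phi$ gives $\tau_d\tau_{d'}=[D]\tau_{dd'}$ for some $[D]\in BW(k)$. By (P1), the underlying graded algebras of $A_d\#A_{d'}$ and $D\#A_{dd'}$ are graded Morita equivalent. The second is the graded tensor product of $D$ with the endomorphism algebra of a graded vector space, so it is graded Morita equivalent to $D$.

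Since the first leg of $\R$ lies in $E(n)$, the graded algebra $A_d\#A_{d'}$ depends on $Q_{d'}=P(L,\zeta)$ only through its $E(n)$-action. It is therefore unchanged if $Q_{d'}$ is replaced by the $\D$-module $P(L,1)$. By (P1) it is then graded Morita equivalent to $A_d=\End(Q_d)$, hence to $k$. So $[D]=1$, proving the claim.

The product (\ref{law}) is that of $BM(k,E(2n),R_N)\rtimes\ku$. By the claim and Lemma \ref{conj}, the map $(b,g,d)\mapsto b[C_g]\tau_d$ is a surjective morphism. For an element of its kernel, $g\sigma_d$ is a scalar $\lambda$, that is, $d=\lambda^2$ and $g=h_\lambda^{-1}$. By Lemma \ref{torus}(2), the image of $(b,h_\lambda^{-1},\lambda^2)$ is $b\,\tau_{\lambda^{-2}}\tau_{\lambda^2}=b$. This determines the kernel. \epf

\section{Splitting of the exact sequences}

For symmetric $M$ the sequence in Theorem \ref{BM} splits, by \cite{CC1}. In this section we settle the remaining cases. Consider the section of $\beta$ given by
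$$\eta(B)=\cl(\overline{\chi_B})^{-1}[C_B].$$
By (\ref{disc}), it is multiplicative modulo the subgroup $\cl(\I^2)$ generated by quaternion algebras. For $M=N$ and $\lambda\ne1$, formula (\ref{wall}) shows that $\chi_{h_\lambda}$ has dimension $2n$ and determinant $(-\lambda)^n$ modulo squares. Hence, for all $\lambda\in\ku$,
\begin{equation}\label{dethl}
\overline{\chi_{h_\lambda}}\equiv n\fm{1,-\lambda}\pmod{\I^2},
\end{equation}
where the right hand side is an $n$-fold orthogonal sum.

\begin{theorem}\label{split}
\begin{enumerate}
\itemsep -1pt
\item[(1)] If $M$ is not symmetric, $\beta$ splits if and only if all quaternion algebras over $k$ split.
\item[(2)] If $n$ is even, $\Phi$ splits if and only if all quaternion algebras over $k$ split.
\item[(3)] If $n$ is odd, $\Phi$ splits if and only if $-1\in\ks$ and $|\ku/\ks|\le2$.
\end{enumerate}
\end{theorem}

\pf (1) If all quaternion algebras split, then $\eta$ is a morphism. For the converse we may assume that $k$ is infinite. Choose an $m\times2$ matrix $Y$ with $Y^T\Omega Y=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The map $B\mapsto YBY^T$ embeds $\Gamma(Y^T\Omega Y)$ in $\Gamma(\Omega)$, and $Y$ carries $\chi_B$ to $\chi_{YBY^T}$. The embedding thus preserves the cocycle, and we may assume that $m=2$ and $M=N$.

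Let $g\mapsto b_g[C_g]$ be a splitting. Since $SL_2(k)$ is perfect, a central extension of it has at most one splitting. This has two consequences. First, the splitting commutes with the action of $\ku$, so ${}^db_{h_\lambda}=b_{h_\lambda}$. Second, it agrees with $\eta$ modulo $Br(k)$, so $b_{h_\lambda}\in Br(k)\,\cl\fm{1,-\lambda}^{-1}$ by (\ref{dethl}). As $\ku$ fixes $Br(k)$, we get $\cl\fm{d,-d\lambda}=\cl\fm{1,-\lambda}$. That is, $(d,\lambda)=1$ for all $d,\lambda\in\ku$.
\smallskip

(2), (3) The group $BM(k,E(2n),R_N)$ is the fibre product of $BQ_{grad}(k,E(n))$ and $Sp_{2n}(k)$ over $PSp_{2n}(k)$. So a splitting of $\Phi$ induces one of $\beta$, and then all quaternion algebras split. The condition in (3) also implies that they split, because $(a,a)=(a,-1)$. We may therefore assume that $\cl(\I^2)=1$.

Then $\eta$ is a morphism, and it is $\ku$-equivariant by (\ref{scale}). It is the only splitting of $\beta$. Indeed, $Sp_{2n}(k)$ is perfect except for $SL_2({\mathbb F}_3)$, whose abelianization has order $3$, while $BW({\mathbb F}_3)$ has order $4$.

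The group $PGSp_{2n}(k)$ is the quotient of $Sp_{2n}(k)\rtimes\{\sigma_d\}$ by the relations $h_\lambda=\sigma_{\lambda^2}$. So the splittings of $\Phi$ are the maps $g\mapsto T^*\eta(g)$, $\sigma_d\mapsto\epsilon(d)\tau_d$, where $\epsilon\colon\ku\to BW(k)$ satisfies
\begin{equation}\label{eps}
\epsilon(dd')=\epsilon(d)\;{}^d\epsilon(d'),\qquad \epsilon(\lambda^2)=\cl\fm{1,-\lambda}^{-n}.
\end{equation}
Here we used Lemma \ref{torus}(2) and (\ref{dethl}). Now $\cl\fm{1,-\lambda}^2=(-1,\lambda)=1$. So $\epsilon=1$ is a solution when $n$ is even, which proves (2).

Let $n$ be odd and let $\epsilon$ satisfy (\ref{eps}). Taking $\lambda=-1$ gives $\cl\fm{1,1}=1$, so $-1$ is a square and $W(k)$ has exponent $2$. Composing $\epsilon$ with $BW(k)\to W(k)/\I=\Z_2$ gives a morphism $\ku\to\Z_2$. Let $\lambda$ be in its kernel. Since $\ku$ acts trivially on $\I/\I^2$, we have $\epsilon(\lambda^2)=\epsilon(\lambda)\,{}^\lambda\epsilon(\lambda)\in Br(k)$. Then $\fm{1,-\lambda}\in\I^2$ and $\lambda$ is a square. Thus $|\ku/\ks|\le2$.

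Conversely, assume the condition in (3). If $\ku=\ks$, take $\epsilon=1$. Otherwise $\ku/k^{\times4}$ is cyclic of order $4$, generated by a nonsquare $a$, and $\epsilon(a^jk^{\times4})=\cl\fm{1,a,\ldots,a^{j-1}}$ solves (\ref{eps}). \epf

If $k$ is algebraically closed, Theorems \ref{main} and \ref{split} give $BQ(k,E(n))\cong\Z_2\times PSp_{2n}(k)$. This is the group found in \cite{BN} in characteristic zero. For $k={\mathbb R}$, on the other hand, $BW(k)=\Z_8$ and neither extension splits. The subgroup $Br({\mathbb R})\,\eta(Sp_{2n}({\mathbb R}))$ of $BM({\mathbb R},E(2n),R_N)$ is then a nonsplit double cover of $Sp_{2n}({\mathbb R})$.

\section{The group $BQ(k,H_4)$ and its subgroups}

We now take $n=1$, so that $PGSp_2(k)=PGL_2(k)$. Let $C(1)$ be the graded algebra generated by an odd element of square $1$. Its class is $\cl\fm2$.

\begin{theorem}\label{sweedler}
There is an exact sequence
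$$1\longrightarrow BW(k)\longrightarrow BQ(k,H_4)\longrightarrow PGL_2(k)\longrightarrow1,$$
which splits if and only if $-1\in\ks$ and $|\ku/\ks|\le2$. The group $BQ(k,H_4)$ is obtained from $BW(k)$ by adjoining generators $\sx_t$ $(t\in k)$, $\tau_d$ $(d\in\ku)$ and $\sw$, with the following defining relations, where $b\in BW(k)$:
$$\begin{array}{lll}
\sx_tb=b\,\sx_t,&\sw b=b\,\sw,&\tau_d\,b\,\tau_d^{-1}={}^db,\\[3pt]
\sx_t\sx_{t'}=\sx_{t+t'},\quad&\tau_d\tau_{d'}=\tau_{dd'},&\tau_d\,\sx_t\,\tau_d^{-1}=\sx_{dt},\\[3pt]
\sw^2=1,&\sw\,\tau_d\,\sw=\tau_d^{-1},\quad&(\sw\,\sx_1)^3=[C(1)].
\end{array}$$
\end{theorem}

\pf Only the presentation needs a proof. Put
$$U_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\sx_t=\cl\fm t^{-1}[C_{U_t}],\quad \sw=\cl\fm2^{-1}[C_J].$$
We prove the statement for these elements, with $\cl\fm{-1}$ in place of $[C(1)]$. Conjugating $\sx_t$ and $\sw$ by $\tau_{-2}$ then turns $\cl\fm{-1}$ into $\cl\fm2$ and preserves the other relations.

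The first row of relations, and those in the second row that involve $\tau_d$, follow from Theorem \ref{main} and Lemma \ref{conj}. For $t\ne0$ and $d\ne1$, formula (\ref{wall}) gives $V_{U_t}=k(1,0)^T$, $V_J=V_{h_d}=k^2$, and
$$\chi_{U_t}(y,y)=\frac{y_1^2}{t},\qquad \chi_J(y,y)=\frac{y_1^2+y_2^2}2,\qquad \chi_{h_d}(y,y)=\frac{1+d}{1-d}\,y_1y_2 .$$
By (\ref{q}) it follows that
$$q_{U_t,U_{t'}}=\fm{1/t+1/t'}\ \ (tt'\neq0),\qquad q_{h_d,J}=\fm{2,-2d},\qquad q_{J,U_1}=\fm6 .$$
The identity $\fm{t,t'}=\fm{t+t'}+\fm{1/t+1/t'}$ in $W(k)$ gives $\sx_t\sx_{t'}=\sx_{t+t'}$. By (\ref{special}), $q_{J,J}=\fm{2,2}$, so $\sw^2=T^*[C_{-1}]=1$. Since ${}^dJ=h_dJ$,
$$\tau_d\,\sw\,\tau_d^{-1}=\cl\fm{2d}^{-1}[C_{h_dJ}]=[C_{h_d}]\,\sw=\tau_d^2\,\sw ,$$
and hence $\sw\tau_d\sw=\tau_d^{-1}$.

The matrix $g=JU_1$ has order $3$ and corresponds to $B=\left(\begin{smallmatrix}1&1\\-2&1\end{smallmatrix}\right)$. By (\ref{special}), $q_{g,g}=\fm{2,6}$ and $q_{g^2,g}=0$, so $[C_g]^3=\cl\fm{2,6}$. Since $\sw\sx_1=\cl(\fm6-\fm2-\fm1)[C_g]$, we get
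$$(\sw\sx_1)^3=\cl\bigl(\fm{6,6,6,6}-\fm{2,2}-\fm{1,1,1}\bigr)=\cl\fm{-1}.$$
Here we used $\fm{2,2}=\fm{1,1}$ and $\fm{6,6,6,6}=\fm{1,1,1,1}$. In characteristic $3$ both sides of the last equality vanish. Otherwise it holds because $6$ is a nonzero sum of four squares.

Let $\Pi$ be the group defined by the presentation. We have obtained a morphism $\Pi\to BQ(k,H_4)$ that is the identity on the normal subgroup $BW(k)$. It remains to see that the induced map $\Pi/BW(k)\to PGL_2(k)$ is bijective. In $\Pi/BW(k)$ the elements $\sx_t\tau_d$ form a subgroup $\Sigma$, and $\sw\sx_1\sw=\sx_{-1}\sw\sx_{-1}$. Conjugating by $\tau_d^{-1}$ shows that $\sw\sx_d\sw\in\Sigma\sw\Sigma$ for all $d\ne0$. So every element has the form $\sx_t\tau_d$ or $\sx_t\tau_d\sw\sx_{t'}$. By the Bruhat decomposition, the images $U_t\sigma_d$ and $U_t\sigma_dJU_{t'}$ list each element of $PGL_2(k)$ exactly once. \epf

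For example, $BQ({\mathbb F}_q,H_4)$ has order $4q(q^2-1)$, and the extension splits exactly when $q\equiv1\pmod4$.
\smallskip

We finish by locating the subgroups studied in \cite{CC2}. They are the groups $BM(k,H_4,R_t)$ and $BC(k,H_4,r_s)$ attached to the quasitriangular and coquasitriangular structures of $H_4$, parametrized as there. For a line $\ell\subset k^2$, let $G_\ell$ be the inverse image under $\Phi$ of the group of transvections along $\ell$.

\begin{corollary}
Inside $BQ(k,H_4)$ we have $BM(k,H_4,R_t)=G_{k(1,t)}$ and $BC(k,H_4,r_s)=G_{k(s,1)}$. All these subgroups are conjugate. Any two distinct ones intersect in $BW(k)$ and generate $BQ_{grad}(k,H_4)=\Phi^{-1}(PSL_2(k))$.
\end{corollary}

\pf The algebra $C(a;t,s)$ of \cite{CC2}, where $2a\neq st$, is generated by an odd element $x$ fixed by $z$, with $x^2=a$, $\partial_1x=t$ and $\partial_2x=s$. It is the algebra of the triple on $kx$ with $p(x)=v=(t,s)^T$ and $\chi(x,x)=2a-st$. So $\Phi$ sends it to the transvection $1+(2a-st)^{-1}vv^T\Omega$.

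By \cite[Propositions 2.5, 2.6]{CC2}, the two groups in the statement are generated by $BW(k)$ together with the classes of the $C(a;1,t)$, respectively of the $C(a;s,1)$. This proves the first assertion. Now $SL_2(k)$ permutes the lines transitively, and the groups of transvections along two distinct lines generate it and meet trivially in $PSL_2(k)$. The other assertions follow. \epf

This recovers the intersection theorem \cite[Theorem 3.5]{CC2}. Its condition $ts=1$ says that $(1,t)$ and $(s,1)$ span the same line.

\begin{remark}{\rm
The invariant $\beta$ also explains why the graded central simple algebras do not form a subgroup of $BM(k,E(2),R_N)$ \cite[Theorem 6.3]{CC2}. We have $[\xi_v,-]=\partial_{(1+NB_A)v}$. If $1+NB_A$ is invertible, all $\partial_v$ are inner, and $A$ is graded central simple by \cite[Theorem 6.1]{CC2}. Conversely, if $A$ is graded central simple and $(1+NB_A)v=0$, then $\xi_v=0$, so $B_Av=0$ and $v=0$. The determinant of $1+NB_A$ is the entry $g_{22}$ of $g=\beta([A])\in SL_2(k)$. Hence $A$ is graded central simple if and only if $g_{22}\ne0$.}
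\end{remark}

\end{document}
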